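\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{mathrsfs}

\title{The number of cells and the dimension \\ of the Dressian in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Dr}{\mathscr{D}}
\newcommand{\dr}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{abstract}
Let $\dr(r,n)$ be the fan of all valuations of the uniform matroid $U(r,n)$. We show that, uniformly for $2\le r\le n/2$,
$$\ln\#\dr(r,n)=\Theta\left(\frac1n\binom nr\min\left\{\ln(n),\,1+\frac{\ln(n)^2}{r}\right\}\right).$$
The upper bound holds for every matroid of rank $r$ on $n$ elements, and improves a bound of Pendavingh by a factor of order between $\ln(n)$ and $\ln(n)^2$. On a logarithmic scale, the cells that come from sparse paving matroids dominate the count when $3\le r=o(\ln(n)^2)$, which confirms his conjecture for fixed rank. They do not dominate when $\ln(n)^2\ll r\ll n$. The dimension of $\dr(r,n)$ is asymptotic to the stability number of the Johnson graph if and only if $r\to\infty$.
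\end{abstract}

\maketitle

\section{Introduction}
\subsection{Valuated matroids and the Dressian}
Let $M$ be a matroid with set of bases $\mathcal B$. Following Dress and Wenzel \cite{DW}, a function $\nu:\mathcal B\to\R$, extended by $\infty$ to the non-bases, is a {\em valuation} of $M$ if any $B,B'\in\mathcal B$ and $e\in B\setminus B'$ admit an $f\in B'\setminus B$ with
$$\nu(B)+\nu(B')\ge \nu(B-e+f)+\nu(B'+e-f).$$
The valuations of $M$ form its {\em Dressian} $\Dr(M)$. This set carries a fan $\dr(M)$, whose cells are the combinatorial types of tropical linear spaces with underlying matroid $M$ \cite{Spe,HJJS}. We write $\dr(r,n):=\dr(U(r,n))$. By duality we may assume that $r\le n/2$.

In rank 2 the cells correspond to trees \cite{SS}. The dimension has order $n^2$ in rank 3 \cite{HJJS}, and order $n^{r-1}$ in any fixed rank $r$ \cite{JS}. Pendavingh \cite{Pen} gave bounds for all $r\ge3$ at once:
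$$\ln s(r,n)\le \ln\#\dr(r,n)\le \binom nr O\left(\frac{\ln(n)^2}{n}\right),\qquad \alpha(r,n)\le\dim\dr(r,n)\le\binom nr\frac{3}{n-r+3}.$$
Here $\alpha(r,n)$ is the largest size of a stable set of the Johnson graph $J(r,n)$, and $s(r,n)$ is the number of its stable sets, that is, the number of sparse paving matroids. He conjectured that sparse paving matroids account for both the count and the dimension in each fixed rank $r\ge4$. We know of no later improvement of these bounds.

For the number of cells, we prove in Theorem \ref{thm:order} that
$$\ln\#\dr(r,n)=\Theta(\ln s(r,n))=\Theta\left(\frac1n\binom nr\min\left\{\ln(n),\,1+\frac{\ln(n)^2}r\right\}\right)$$
with absolute constants. For $r=n/2$, both logarithms thus disappear from the earlier bound. Corollary \ref{cor:asymp} gives the sharper statement
$$\ln\#\dr(r,n)=(1+o(1))\ln s(r,n)\qquad\text{for }3\le r=o(\ln(n)^2),$$
which contains the conjectured count in fixed rank. The scale $\ln(n)^2$ is the right one: for $\ln(n)^2\ll r\ll n$, the ratio of the two logarithms exceeds $1.01$ (Theorem \ref{thm:twins}).

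For the dimension, Theorems \ref{thm:dim2} and \ref{thm:dim} state that
$$\dim\dr(r,n)\le \binom nr\frac{2}{n-r+1}+n-r-1\qquad\text{and}\qquad \dim\dr(r,n)=\left(1+O(r^{-1/2})\right)\alpha(r,n).$$
In fixed rank the ratio $\dim\dr(r,n)/\alpha(r,n)$ stays away from 1, and Conjecture 1 of \cite{Pen} is false. So is Conjecture 2, which was proposed as a route to the count (Theorem \ref{thm:conj}). By Lemma \ref{lem:uniform}, all our upper bounds apply to arbitrary matroids.

The model for our argument is the theorem of Pendavingh and van der Pol \cite{PP15} that a matroid can be described by a stable set of the Johnson graph and little else. From \cite{Pen} we take the idea of recording a cell by its linear hull and confining that hull to a space of small dimension. We replace the subspace containers used there by an approximation of the valuation from below. It is built greedily, in the spirit of Kleitman and Winston \cite{KW}, and is wrong on only an $O(1/n)$ fraction of the bases. We then show that each of these bases costs a bounded number of bits, rather than $\ln(n)$. In fixed rank we use a separate argument, modelled on the counts of matroids in \cite{PP17,HPP}.

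\section{Preliminaries}
Throughout, $E$ is a set of $n\ge5$ elements, $2\le r\le n/2$, $V:=\binom Er$ and $N:=\binom nr$. We write $Sab$ for $S\cup\{a,b\}$, and so on. Implied constants are absolute, except where $r$ is declared to be fixed.

\subsection{Octahedra}
The Johnson graph has vertex set $V$, and $X,X'$ are adjacent if $|X\setminus X'|=1$. For an $(r-2)$-set $S$ and distinct $a,b,c,d\notin S$, the {\em octahedron} $(S;abcd)$ consists of the six vertices on the three {\em diagonals}
$$\{Sab,Scd\},\qquad\{Sac,Sbd\},\qquad\{Sad,Sbc\}.$$
The vertex opposite to $X$ in an octahedron $O$ is denoted $X^O$. For $f\in\R^V$, the {\em term} of $X$, or of its diagonal, is $f(X)+f(X^O)$. A vector $\nu\in\R^V$ is a valuation of $U(r,n)$ if and only if it satisfies the {\em three-term condition}: in each octahedron the least term occurs at least twice \cite{DW}, \cite[Theorem 1]{Pen}.

Given $\nu$, we say that $X$ is {\em on top} of $O$ if its term exceeds the other two. For $f\in\R^V$ put
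$$f_O(X):=\min\{f(Y)+f(Y^O): Y\in O\setminus\{X,X^O\}\}-f(X^O).$$
Then $\nu_O(X)\le\nu(X)$, with equality if and only if $X$ is not on top of $O$. Hence
\begin{equation}\label{eq:lower}
f\le\nu\text{ and }f(X^O)=\nu(X^O)\quad\Longrightarrow\quad f_O(X)\le\nu(X).
\end{equation}

\subsection{Cells}
An {\em equation} states that two terms of an octahedron are equal. There are at most $Nn^4$ equations. Two valuations lie in the same open cell if they satisfy the same equations. Let $L(\nu)$ be the solution space of the equations of $\nu$. The open cell of $\nu$ is an open subset of $L(\nu)$, and is determined by $L(\nu)$. Each open cell therefore contains a {\em generic} $\nu$, by which we mean that every rational subspace containing $\nu$ contains $L(\nu)$.

To count, we will use the standard facts that $\sum_{i\le k}\binom Fi\le(eF/k)^k$ for $0<k\le F$, and that
\begin{equation}\label{eq:signs}
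\text{$F$ linear forms on $\R^k$ have at most }\textstyle\sum_{i\le k}2^i\binom Fi\text{ sign patterns.}
\end{equation}

\begin{lemma}\label{lem:uniform}
If $M$ is any matroid of rank $r$ on $E$, then $\#\dr(M)\le\#\dr(r,n)$ and $\dim\dr(M)\le\dim\dr(r,n)$.
\end{lemma}
\proof For $\nu\in\Dr(M)$ and $w>0$, put $\nu'(X):=\min_{B\in\mathcal B}(\nu(B)+w|B\setminus X|)$ for $X\in V$. This is the restriction to $\{0,1\}^E$ of the infimal convolution of $\nu$ with the M-convex function $z\mapsto w\|z\|_1/2$ on $\{z\in\Z^E:\sum z_e=0\}$. Both operations preserve M-convexity \cite[Theorem 6.13]{Mur}, so $\nu'$ is a valuation of $U(r,n)$. For large $w$ it extends $\nu$. Thus $\Dr(M)$ lies in a projection of $\Dr(U(r,n))$. The cell of $\nu$ depends only on which equations among bases of $M$ hold, so it is determined by the cell of $\nu'$.\endproof

\subsection{Valuated matroids of rank 2}
We use the following standard consequences of the tree description in \cite[Section 4]{SS}. Let $f$ be a function on the pairs of an $m$-set, choose a {\em root} $\rho$, and put $u(ab):=f(ab)-f(a\rho)-f(b\rho)$ for $a,b\ne\rho$.
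\begin{itemize}
\item[(T1)] There are $e^{O(m\ln m)}$ cells, each of dimension at most $2m-3$.
\item[(T2)] The three-term conditions that involve $\rho$ say that the least of $u(ab),u(ac),u(bc)$ always occurs twice. They imply all other three-term conditions. If they hold, $ab$ is on top of the octahedron on $a,b,c,\rho$ if and only if $u(ab)>u(ac)$.
\item[(T3)] For a valuation, the {\em balls} $\{a\}\cup\{b:u(ab)\ge t\}$ form a laminar family. This family and the cell are determined by the comparisons of $u(ab)$ with $u(ac)$.
\end{itemize}

For $j>0$, a {\em $j$-star} is the set of all vertices that contain a given $(r-j)$-set. A {\em $(-j)$-star} is the set of all vertices contained in a given $(r+j)$-set. A {\em line} is a $(\pm1)$-star. A valuation restricts to a valuation of rank 2 on $n-r+2$ elements on each 2-star. After taking complements, it restricts to one on $r+2$ elements on each $(-2)$-star.

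\subsection{Stable sets}
A stable set meets each 1-star at most once. With the construction of Graham and Sloane \cite{GS}, this gives
\begin{equation}\label{eq:alpha}
\frac Nn\le\alpha(r,n)\le\frac N{n-r+1},\qquad \frac{N\ln2}{n}\le\ln s(r,n)=O\left(\frac{N\ln(n)}n\right).
\end{equation}
Bansal, Pendavingh and van der Pol \cite{BPP} proved that $s(r,n)\le 2^{N/(n-r+1)}\sum_{i\le\lceil\sigma N\rceil}\binom Ni$, where $\sigma=\ln(r(n-r)+1)/(r(n-r+1))$. Thus
\begin{equation}\label{eq:BPP}
\ln s(r,n)\le\frac{N\ln 2}{n-r+1}+O\left(\frac{N\ln(n)^2}{rn}\right).
\end{equation}
For fixed $r\ge3$ one has $\ln s(r,n)=(1+o(1))N\ln(n)/n$ \cite{PP17,HPP}. See \cite{BF,Lee} for finer estimates.

A nonnegative vector whose support $P$ is stable is a valuation, and $P$ is the set of vertices that are on top of all their octahedra. This gives the known bounds $\#\dr(r,n)\ge s(r,n)$ and $\dim\dr(r,n)\ge\alpha(r,n)$.

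\section{Encoding valuations}\label{sec:enc}
In this section $r$ exceeds a sufficiently large absolute constant, and
$$d:=\frac{N}{n\sqrt r}.$$
We choose one generic valuation $\nu$ in each cell of $\dr(r,n)$. An object attached to $\nu$ is {\em cheap} if it takes $e^{O(d\ln n)}$ values as the cell varies. An {\em approximation} is a vector $\beta\le\nu$ that lies in a cheap rational subspace of dimension $O(d)$. Its {\em errors} are the vertices $X$ with $\beta(X)<\nu(X)$. For example, a constant vector below $\nu$ is an approximation.

\subsection{Approximations}
The {\em local values} of $\beta$ at $X$ are the numbers $\beta(Y)+\beta(Y^O)-\beta(X^O)$, where $O$ is an octahedron containing $X$ and $Y$. They include $\beta(X)$ and each $\beta_O(X)$. The {\em pattern} of $\beta$ records, for each $X$, the order of the local values at $X$, with ties.

\begin{lemma}\label{lem:cheap}
Let $\beta$ be an approximation.
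\begin{enumerate}
\item A union of $O(d)$ vertices, $O(d/n)$ $2$-stars and $O(d/r)$ $(-2)$-stars is cheap, and overwriting $\beta$ by $\nu$ on it gives an approximation.
\item The pattern of $\beta$ is cheap.
\item Suppose that $\beta'\le\nu$, that each $\beta'(X)$ is a local value of $\beta$ at $X$, and that cheap data determine which one. Then $\beta'$ is an approximation.
\end{enumerate}
\end{lemma}
\proof Since $N/d\le n^2$, the choice of the vertices and stars is cheap. By (T1), the cells of $\nu$ on these stars are cheap, and they confine the new values to a rational space of dimension $O(d)$. This proves (1). The pattern is given by the signs of $Nn^{O(1)}$ fixed linear forms, so (2) follows from \eqref{eq:signs}. In (3), $\beta'$ is the image of $\beta$ under a cheap rational linear map.\endproof

We will apply this lemma only a bounded number of times in succession.

\begin{lemma}\label{lem:first}
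There is an approximation with at most $rd$ errors.
\end{lemma}
\proof For a union $W$ of 2-stars, let $A(W)$ consist of the vertices $X\notin W$ that are on top of every octahedron $O\ni X$ with $O-X\subseteq W$. This set shrinks as $W$ grows. Overwrite a small constant vector by $\nu$ on $W$, and then raise the value at each $X$ to the largest $\nu_O(X)$ with $O-X\subseteq W$, if there is such an $O$. If $W$ is a union of $O(d/n)$ stars, the result is an approximation whose errors lie in $A(W)$.

Consider the 3-star of a set $S$. We claim that, for $k\le n-r-1$, adding $k+1$ suitable 2-stars to $W$ makes the density of $A(W)$ in this 3-star at most $1/(k+1)$. Fix $\rho\notin S$, take a random $k$-subset $R$ of $E\setminus S\rho$, and add the 2-stars of $Sx$ for all $x\in R+\rho$. Let $(a,b,c)$ be a random triple of distinct elements outside $S$. If $Sabc\in A(W)$, then $a,b,c\notin R+\rho$. Moreover, by (T2) in the 2-star of $Sc$ with root $\rho$, we have $u(ab)>u(ax)$ for all $x\in R$. Given $a$, $c$ and the set $R+b$, the element $b$ is uniform in $R+b$. So this event has probability at most $1/(k+1)$, and the claim follows.

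Start with $W=\emptyset$, and run through phases $\delta=\frac12,\frac14,\ldots$, ending with the first $\delta\le\sqrt r/n$. In phase $\delta$, as long as $A(W)$ has density above $\delta$ in some 3-star, apply the claim to that star with $k=\lceil2/\delta\rceil$. By averaging over the 3-stars, $|A(W)|\le2\delta N$ when the phase begins. Each step removes $\Omega(\delta n^3)$ vertices from $A(W)$, so the phase adds $O(N/(\delta n^3))$ stars. The total over all phases is $O(d/n)$, and at the end $|A(W)|\le N\sqrt r/n=rd$.\endproof

Call $A\subseteq V$ {\em thin} if it has density at most $1/50$ in each line.

\begin{lemma}\label{lem:thin}
There is an approximation whose errors form a thin set of size at most $rd$.
\end{lemma}
\proof Start from Lemma \ref{lem:first}. As long as the errors have density above $10^{-6}$ in some $(\pm2)$-star, overwrite that star by $\nu$. A 2-star removes $\Omega(n^2)$ errors and a $(-2)$-star removes $\Omega(r^2)$. So Lemma \ref{lem:cheap}(1) applies; call the resulting approximation $\beta$.

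For $Q\subseteq V$, let $\gamma$ be $\beta$ overwritten by $\nu$ on $Q$. Let $\beta^Q(X)$ be the largest of $\gamma(X)$ and the numbers $\gamma_O(X)$ with $X^O\in Q$. Then $\beta^Q$ increases with $Q$, and $\beta\le\beta^Q\le\nu$ by \eqref{eq:lower}. If $|Q|=O(d)$, then $\beta^Q$ is an approximation.

Suppose that the errors of $\beta^Q$ have density above $1/50$ in the 1-star of $Sa$, where $|S|=r-2$. Put $B:=\{b: Sab\text{ is an error of }\beta^Q\}$, and pick distinct $b,c,e\in B$ at random. By symmetry, $Sab$ is on top of $(S;abce)$ with probability at most $1/3$. By the density bound in the 2-star of $S$, each of $Sbc$, $Sbe$ is an error of $\beta$ with probability less than $1/100$. So there are $c,e$ such that none of these three events occurs for at least $(|B|-2)/2$ elements $b$. Adding $Sac$, $Sae$, $Sce$ to $Q$ corrects $Sab$ for all these $b$. After taking complements, the same argument applies to $(-1)$-stars.

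In either case three new vertices of $Q$ remove $\Omega(r)$ errors. Starting from $Q=\emptyset$, we reach a thin set of errors with $|Q|=O(d)$.\endproof

\subsection{Locating the errors}
Let $A$ be thin, and let $X=Ia$ and $X'=Ic$ be adjacent. The octahedra through $XX'$ correspond to the choices of $b\in I$ and $e\notin Iac$. Their four other vertices are
$$I+e,\qquad Iac-b,\qquad X-b+e,\qquad X'-b+e.$$
Call such an octahedron {\em clean} if these four lie outside $A$. Each of the four runs through a line as one of $b,e$ varies. As $\frac4{50}\cdot\frac{r+1}{r-1}<\frac1{10}$, more than $9/10$ of the octahedra through $XX'$ are clean.

Define $\Psi\beta(X)$ as the largest number $v$ such that either $v=\beta(X)$, or $X$ has a neighbor $X'$ for which $\beta_O(X)\ge v$ in at least a third of the octahedra $O$ through $XX'$. Suppose that $\beta$ is an approximation with a thin set of errors. Any third of these octahedra includes a clean one, so $\beta\le\Psi\beta\le\nu$ by \eqref{eq:lower}. By Lemma \ref{lem:cheap}, $\Psi\beta$ is an approximation.

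\begin{lemma}\label{lem:few}
There is an approximation whose errors form a thin set of size at most $6N/n$.
\end{lemma}
\proof Take $\beta$ from Lemma \ref{lem:thin}, with set of errors $A$. Two adjacent vertices are never both on top of an octahedron. So each edge within $A$ can be oriented $X'\to X$ in such a way that at least a third of the octahedra through it are clean and do not have $X$ on top.

Start with $A'=A$ and $Q=\emptyset$. While some vertex of $A'$ has at least $r$ out-neighbors in $A'$, put it in $Q$, and delete it and its out-neighbors from $A'$. Then $|Q|\le d$. Let $\gamma$ be $\beta$ overwritten by $\nu$ on $Q$. If $X'\in Q$ and $X'\to X$, then $\Psi\gamma(X)=\nu(X)$. So the errors of $\Psi\gamma$ lie in $A'$.

The set $A'$ spans at most $r|A'|$ edges. Let $x=r|A'|/\binom n{r-1}$ be the average number of vertices of $A'$ in a 1-star. Each edge lies in exactly one 1-star, so convexity gives $x(x-1)/2\le x$. Hence $x\le3$, and $|A'|\le3N/(n-r+1)\le 6N/n$.\endproof

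\begin{lemma}\label{lem:locate}
There is an approximation whose errors lie in a thin set $A$ with $|A|\le 6N/n$, where $A$ is determined by a stable set together with cheap data.
\end{lemma}
\proof Take $\beta$ from Lemma \ref{lem:few}, with set of errors $A_0$. Let $A_1\subseteq A_0$ be the set of errors of $\Psi\beta$. We claim that for $X\in A_1$, the pattern of $\beta$ determines which neighbors $X'$ of $X$ lie in $A_0$.

Since $X\in A_1$ and $\frac9{10}-\frac13>\frac12$, more than half of the octahedra $O$ through $XX'$ are clean and satisfy $\beta_O(X)<\nu(X)$. In such an octahedron, let $t,t',t_0$ be the $\nu$-terms of $X$, of $X'$ and of the third diagonal. Let $\tau$ be the $\beta$-term of $X'$. The $\beta$-term of the third diagonal is $t_0$, and $\min\{\tau,t_0\}<t$.

If $X'\notin A_0$, then $\tau=t'$, and the three-term condition gives $\tau=t_0$. If $X'\in A_0$, then $\tau<t'$. In that case $\tau\ge t_0$ would make $t_0$ the unique least term, so $\tau<t_0$. Thus $X'\in A_0$ if and only if, in most octahedra through $XX'$, the $\beta$-term of $X'$ is less than that of the third diagonal. This proves the claim.

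Let $P$ be a maximal stable subset of $A_1$, and let $A$ consist of $P$ and its neighbors in $A_0$. Then $A_1\subseteq A\subseteq A_0$, and $A$ is determined by $P$ and the pattern of $\beta$. The lemma holds with $\Psi\beta$.\endproof

\subsection{Recovering the cell}
Given $A$, call an octahedron {\em simple} if it meets $A$ in at most one vertex or in exactly two adjacent vertices.

\begin{lemma}\label{lem:simple}
Let $A$ be thin. If $f\in\R^V$ satisfies all equations of $\nu$ in simple octahedra, then $f\in L(\nu)$.
\end{lemma}
\proof We first show that the three-term conditions in the simple octahedra imply all others. Consider $(S;abcd)$. As $A$ is thin, some $e\notin Sabcd$ has $Sae,Sbe,Sce,Sde\notin A$. By (T2) with root $e$, it suffices to treat an octahedron $(S;abce)$ with $Sae,Sbe,Sce\notin A$.

Put $Z:=Sabce$. As $A$ is thin, some $s\in S$ has $Z-s-x\notin A$ for all $x\in\{a,b,c,e\}$. Apply (T2) with root $s$ to the ten vertices $Z-x-y$ with distinct $x,y\in\{a,b,c,e,s\}$. Among these, only the pairwise adjacent vertices $Z-a-e$, $Z-b-e$, $Z-c-e$ can lie in $A$. Each of the four octahedra that involve $s$ contains at most two of them, and so is simple.

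It follows that $\nu+tf$ and $\nu-tf$ are valuations for all small $t$. In an octahedron where $\nu$ has exactly two least terms, these terms must then agree for $f$. Where all three terms of $\nu$ agree, both the least and the greatest term of $f$ occur twice, so all three agree. Hence $f\in L(\nu)$.\endproof

\begin{lemma}\label{lem:main}
We have $\dim L(\nu)\le\alpha(r,n)+O(d)$. The space $L(\nu)$ is determined by a stable set, cheap data, and one of $e^{O(N/n)}$ further choices.
\end{lemma}
\proof Take $\beta$ and $A$ from Lemma \ref{lem:locate}, and let $B$ be the cheap subspace containing $\beta$. For $X\in A$ and a simple octahedron $O\ni X$, let $\theta_O(X)$ be the least term of a diagonal of $O$ avoiding $A$, minus $\nu(X^O)$. By the three-term condition, $X$ is on top of $O$ if and only if $\nu(X)>\theta_O(X)$. Since $\beta=\nu$ outside $A$, the number $\theta_O(X)$ is a local value of $\beta$. So $A$ and the pattern of $\beta$ determine the order of these numbers for each $X$.

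We maintain a list of equations of $\nu$ and a family of disjoint subsets of $A$, each of them {\em active} or {\em free}, with two properties:
\begin{itemize}
\item if $C$ is free, then $\one_C\in L(\nu)$;
\item each vector that vanishes outside $A$ and satisfies the listed equations is a linear combination of the vectors $\one_C$, for $C$ in the family.
\end{itemize}
At first the list is empty and all singletons of $A$ are active. In each step we take a smallest active set $C$, breaking ties here and below by fixed rules. If $\one_C\in L(\nu)$, we declare $C$ free. Otherwise, by Lemma \ref{lem:simple}, $\one_C$ violates an equation of $\nu$ in a simple octahedron $O$. There are two cases.

{\em Case 1: $O\cap C=\{X\}$.} The equation involves the term of $X$, so $\nu(X)\le\theta_O(X)$. Among the simple octahedra meeting $C$ in exactly $X$, let $O^*$ maximize $\theta_{O^*}(X)$. Then $X$ is not on top of $O^*$. So some equation of $\nu$ in $O^*$ involves the term of $X$, and $\one_C$ violates it.

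{\em Case 2: $|O\cap C|=2$.} The equation equates the term of the diagonal avoiding $A$ with the term of some $X\in C$, so $\nu(X)=\theta_O(X)$. Among the simple octahedra through $X$ with two vertices in $C$, let $O^*$ minimize $\theta_{O^*}(X)$. In $O^*$, the term of $X$ is at least the term of the diagonal avoiding $A$. The latter term therefore equals one of the other two, and $\one_C$ violates this equation.

In both cases we list the equation found in $O^*$. It is specified by $X$, the case, and one of three options. It involves one vertex of $C$, and at most one other vertex of $A$, which has the opposite sign and lies outside $C$. If this other vertex lies in a set $C'$ of the family, then $\one_{C'}$ violates the equation, so $C'$ is active, and we replace $C,C'$ by $C\cup C'$. Otherwise we discard $C$. Both properties are preserved.

Each step lowers the number $k$ of active sets by one, and has at most $6|C|+1\le7|A|/k$ outcomes. So the number of possible runs is at most
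$$\prod_{k=1}^{|A|}\frac{7|A|}k\le(7e)^{|A|}=e^{O(N/n)}.$$

At the end, let $F$ be the span of the vectors $\one_C$ with $C$ free. Let $U$ be the space of vectors that satisfy the listed equations and agree outside $A$ with some vector of $B$. This space is rational and contains the generic vector $\nu$. So $F\subseteq L(\nu)\subseteq U$, and the second property gives $\dim U\le\dim F+\dim B$. Hence $L(\nu)$ is cut out of $U$ by $O(d)$ further equations, and the choice of these is cheap.

Finally, suppose that distinct free sets $C,C'$ contain adjacent vertices. A clean octahedron through that edge carries an equation of $\nu$, which $\one_C$ or $\one_{C'}$ violates. This is impossible. So picking one vertex from each free set gives a stable set, and $\dim F\le\alpha(r,n)$.\endproof

\section{The dimension of the Dressian}
We first give an explicit bound. It uses the subspace lemma of \cite[Section 3]{Pen}: if a family of sets of coordinates covers each coordinate exactly $k$ times, then the dimension of a linear space is at most $1/k$ times the sum of the dimensions of its projections to these sets.

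\begin{theorem}\label{thm:dim2}
$\dim\dr(r,n)\le\binom nr\frac2{n-r+1}+n-r-1$.
\end{theorem}
\proof We fix $m:=n-r+1$ and use induction on $r$. In rank 1 both sides equal $m$. Let $\nu$ be a valuation of rank $r\ge2$, and fix $\rho\in E$. The projection of $L(\nu)$ to the vertices containing $\rho$ has dimension at most $\dim\dr(r-1,n-1)$. Let $L_0$ be the kernel of this projection.

Consider the 2-star of a set $S\not\ni\rho$, with root $\rho$. Each $f\in L_0$ has $f(Sab)=f(Sac)$ whenever $u(ab)=u(ac)$. So $f(Sab)$ depends only on the smallest ball containing $a$ and $b$. At most $m-1$ balls have more than one element. These stars cover each vertex avoiding $\rho$ exactly $\binom r2$ times, and hence
$$\dim L_0\le\frac{m-1}{\binom r2}\binom{n-1}{r-2}=\frac2m\binom{n-1}r.$$
As $\binom{n-1}{r-1}+\binom{n-1}r=\binom nr$, the theorem follows.\endproof

This bound is attained for $r=2$. In high rank, we can replace the factor 2 by $1+o(1)$.

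\begin{theorem}\label{thm:dim}
$\alpha(r,n)\le\dim\dr(r,n)\le\left(1+O(r^{-1/2})\right)\alpha(r,n)$.
\end{theorem}
\proof By \eqref{eq:alpha}, $d\le\alpha(r,n)/\sqrt r$. Use Lemma \ref{lem:main} for large $r$, and Theorem \ref{thm:dim2} for bounded $r$.\endproof

\section{The number of cells of the Dressian}
\subsection{Comparison with stable sets}
\begin{theorem}\label{thm:count}
$\ln s(r,n)\le\ln\#\dr(r,n)\le\ln s(r,n)+O\left(\frac Nn\left(1+\frac{\ln(n)}{\sqrt r}\right)\right)$.
\end{theorem}
\proof For large $r$ this is Lemma \ref{lem:main}. A cell is determined by the cells of its 2-stars, so for bounded $r$, (T1) gives $\ln\#\dr(r,n)\le\binom n{r-2}O(n\ln n)=O(N\ln(n)/n)$.\endproof

To see that the error term is never too large, we need the order of $\ln s(r,n)$. Bennett and Frieze \cite{BF} give a precise estimate for $r=o(\ln n)$. A short version of R\"odl's nibble \cite{Rod} covers the range that we require.

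\begin{lemma}\label{lem:nibble}
$\ln s(r,n)=\Theta\left(\frac Nn\min\left\{\ln(n),1+\frac{\ln(n)^2}r\right\}\right)$.
\end{lemma}
\proof By \eqref{eq:alpha} and \eqref{eq:BPP}, it remains to prove the lower bound for $r\le\ln(n)^2$ and large $n$. Let $H_0$ be the hypergraph whose points are the $(r-1)$-subsets of $E$, with one edge $\binom X{r-1}$ for each $X\in V$. It is $r$-uniform and $(n-r+1)$-regular, and two edges share at most one point. Its matchings are the stable sets. Put
$$k:=\left\lceil\tfrac1{20}\min\{r,\ln n\}\right\rceil,\quad D_j:=(n-r+1)e^{-j(r-1)/r},\quad q_j:=\frac1{rD_j},\quad\eta_j:=5^jn^{-1/4}.$$
For $j\le k$ we have $D_j\ge n^{0.9}$ and $\eta_j=o(1)$. Call $H_j$ {\em good} if all its degrees are $(1\pm\eta_j)D_j$. In round $j=0,\ldots,k-1$, we stop if $H_j$ is not good. Otherwise we activate each edge of $H_j$ independently with probability $q_j$, and keep the activated edges that meet no other activated edge. We form $H_{j+1}$ by deleting all points of activated edges. The kept edges form a matching $P$.

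Let $H_j$ be good, and let $v$ be one of its points. Let $Z$ count the edges $e\ni v$ that meet no activated edge avoiding $v$. If $v$ survives, then $Z$ is its new degree. Each $e\ni v$ meets exactly $\sum_{w\in e-v}(\deg(w)-1)$ edges avoiding $v$, so $\mathbb EZ=(1\pm3\eta_j)D_{j+1}$. The variable $Z$ depends on at most $4rD_j^2$ activations, and each changes it by at most $r$. Its exposure martingale thus has increments at most $r$ and total conditional variance at most $4r^2D_j$. Freedman's inequality \cite{Fre} gives
$$\Pr(|Z-\mathbb EZ|\ge t)\le2\exp\left(-t^2/(8r^2D_j+2rt)\right),$$
which is below $\exp(-n^{1/3})$ for $t=\eta_jD_{j+1}$. There are at most $\exp(\ln(n)^3)$ points, so the process stops early with probability $o(1)$.

In each round, a point survives with probability at least $e^{-3/r}$, and an edge is kept with probability at least $q_je^{-3}$. As $k\le r$, each round starts with $\Omega(\binom n{r-1})$ points in expectation, and so keeps $\Omega(\binom n{r-1}/r^2)$ edges in expectation. Hence $\mathbb E|P|=\Omega(kN/(rn))$.

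Any given matching with $m$ edges equals $P$ with probability at most $(\sum_jq_j)^m\le n^{-m/2}$. So the entropy of $P$ is at least $\frac12\ln(n)\,\mathbb E|P|$. It is also at most $\ln s(r,n)$, and the lemma follows.\endproof

\begin{theorem}\label{thm:order}
For all $n\ge5$ and $2\le r\le n/2$,
$$\ln\#\dr(r,n)=\Theta(\ln s(r,n))=\Theta\left(\frac1n\binom nr\min\left\{\ln(n),\,1+\frac{\ln(n)^2}r\right\}\right).$$
\end{theorem}
\proof Combine Theorem \ref{thm:count} and Lemma \ref{lem:nibble}, using $2\ln(n)/\sqrt r\le1+\ln(n)^2/r$.\endproof

\subsection{Fixed rank}
\begin{theorem}\label{thm:fixed}
Let $r\ge3$ be fixed, and put $N':=\binom n{r-1}$. Then
$$\ln\#\dr(r,n)\le\frac{N'}r\ln(n)+O(N'\ln\ln n).$$
\end{theorem}
\proof Choose one valuation $\nu$ in each cell. Call data {\em negligible} if they take $e^{O(N'\ln\ln n)}$ values.

{\em Step 1: a sample.} Fix $\rho\in E$. For each $(r-2)$-set $S\not\ni\rho$, let $u_S$ be the function $u$ on the 2-star of $S$ with root $\rho$. Put $K:=r\ln(n)^2$. Let $R$ contain $\rho$, and each other element independently with probability $1/\ln(n)$. There are $O(n^{r-1})$ balls in all, and one with more than $K$ elements misses $R$ with probability at most $n^{-r}$. So we may fix $R$, with $|R|\le2n/\ln(n)$, that meets all such balls. The set $R$ is negligible.

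Let $W$ be the set of vertices meeting $R$. Since $r\ge3$, it is covered by the 2-stars of the $O(n^{r-2}/\ln n)$ sets $S$ that meet $R$. By (T1) the cells of these stars are negligible, and they confine $\nu|_W$ to a space of dimension $O(N'/\ln n)$. By \eqref{eq:signs}, the signs of any $n^{O(1)}$ prescribed linear forms in $\nu|_W$ are negligible. We regard all comparisons of this kind below as known.

{\em Step 2: reduction to partitions.} From now on $S$, $X$, $a$ and $b$ avoid $R$. Put
$$\beta_S(Sab):=\max\{\nu_O(Sab): O=(S;ab\rho x),\ x\in R-\rho\}.$$
This depends only on $\nu|_W$, and is at most $\nu(Sab)$. Write $a\sim_Sb$ if $a=b$ or $\nu(Sab)>\beta_S(Sab)$. By (T2), the latter means that $u_S(ab)>u_S(ax)$ for all $x\in R-\rho$. So $\sim_S$ is an equivalence relation. Its classes are balls that miss $R$, and so have at most $K$ elements.

It suffices to specify the relations $\sim_S$. Indeed, on pairs not inside a class, $u_S$ is given by known linear forms in $\nu|_W$, and these can be compared. If $a\sim_Sb$ and $c$ is outside their class, then $u_S(ab)>u_S(ac)$. The comparisons inside the classes are negligible by (T1), since they cost $O(\ln K)$ for each pair $(S,a)$. By (T3), these data determine the cell.

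{\em Step 3: saturation.} Put $\beta(X):=\max_{S\subset X}\beta_S(X)$ and $A:=\{X:\nu(X)>\beta(X)\}$. Then $X\in A$ if and only if $a\sim_Sb$ for every way of writing $X=Sab$. Let $\approx_S$ be the equivalence relation generated by the pairs with $\beta_S(Sab)<\beta(Sab)$. It is known, and it refines $\sim_S$. If $a\sim_Sb$ and $a\not\approx_Sb$, then $Sab\in A$.

We now coarsen the relations $\approx_S$. As long as possible, examine the first unexamined $X$ that can be written as $Sab$ with $a\approx_Sb$. Ask whether it is true that $X\in A$ and that $X=S'a'b'$ for some $a'\not\approx_{S'}b'$. If so, merge the classes of $a'$ and $b'$ in each such $\approx_{S'}$. The relations continue to refine $\sim_S$. So at most $O(N'K)$ questions are asked, and only $O(N')$ answers are positive, since each of these merges two classes. The answers, and hence the final relations $\approx_S$, are negligible.

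Let $G$ be the set of vertices $Sab$ with $a\sim_Sb$ and $a\not\approx_Sb$. Such a vertex lies in $A$ and was never examined. Therefore, for {\em every} way of writing a vertex as $Sab$,
\begin{equation}\label{eq:multi}
Sab\in G\quad\Longleftrightarrow\quad a\sim_Sb\text{ and }a\not\approx_Sb.
\end{equation}

{\em Step 4: the components of $G$ are small.} We view $G$ as an induced subgraph of the Johnson graph. By \eqref{eq:multi}, its degrees are at most $rK$. We claim that its components have diameter at most $r$. (Compare Maurer's local description of basis graphs \cite{Mau}.)

If not, some shortest path in $G$ adds an element $c$ and later removes it. Choose the path and $c$ so that these two steps are as close together as possible. The step adding $c$ and the next step have the form $Sab,Scb,Sce$. Here $a,b,c,e$ are distinct, because the path is shortest. These four elements lie in one class of $\sim_S$, and $a\not\approx_Sb$. By \eqref{eq:multi}, one of $Sae$, $Sbe$ lies in $G$. Using it in place of $Scb$ postpones the addition of $c$, a contradiction.

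Hence the union $E(C)$ of the members of a component $C$ has $\ln(n)^{O(1)}$ elements.

{\em Step 5: describing the sets $E(C)$.} Let $\partial C$ be the family of $(r-1)$-subsets of members of $C$. These families are disjoint for distinct components. Start with a set $H$ equal to a member of $C$. While $H\ne E(C)$, there are adjacent $Ib,Ic\in C$ with $Ib\subseteq H$ and $c\notin H$, and we add $c$ to $H$. Note that $b\sim_{I-a}c$ for each $a\in I$.

If $b\approx_{I-a}c$ for some $a\in I$, then $c$ is one of $\ln(n)^{O(1)}$ elements determined by $H$. Otherwise we call the step {\em expensive}, and name $c$ among all $n$ elements. In an expensive step, \eqref{eq:multi} shows that all $r$-subsets of $Ibc$ lie in $C$. Then $H+c$ contains at least $\binom r2\ge r$ members of $\partial C$ that $H$ did not contain. The initial set $H$ contains $r$ members of $\partial C$, and every step gains at least one.

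So if there are $q$ components, there are at most $N'/r-q$ expensive steps, and at most $N'$ steps in all. The initial sets can be chosen in $\binom Nq\le n^q(eN'/q)^q\le n^qe^{N'}$ ways. The number $q$, the kinds of the steps, and the outcomes of the inexpensive steps are negligible. Apart from negligible data, the family of all sets $E(C)$ thus has at most $n^{N'/r}$ possible values.

This family confines $G$ to a known set of $N'\ln(n)^{O(1)}$ vertices. The relations $\sim_S$ are generated by the relations $\approx_S$ and by $O(N')$ pairs $(S,ab)$ with $Sab\in G$. The choice of these pairs is now negligible.\endproof

\begin{corollary}\label{cor:asymp}
If $n\to\infty$ and $3\le r=o(\ln(n)^2)$, then $\ln\#\dr(r,n)=(1+o(1))\ln s(r,n)$. In particular, $\ln\#\dr(r,n)=(1+o(1))\binom nr\ln(n)/n$ for each fixed $r\ge3$.
\end{corollary}
\proof Passing to a subsequence, we may assume that $r$ is constant or tends to infinity. In the first case, use Theorem \ref{thm:fixed} and $N'/r=N/(n-r+1)$. In the second, the error term in Theorem \ref{thm:count} is $o(\ln s(r,n))$ by Lemma \ref{lem:nibble}.\endproof

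\section{Constructions, and two conjectures}
\subsection{Number of cells}
Corollary \ref{cor:asymp} does not extend to all ranks.

\begin{theorem}\label{thm:twins}
If $r/\ln(n)^2\to\infty$ and $r/n\to0$, then $\ln\#\dr(r,n)\ge1.01\ln s(r,n)$ for large $n$.
\end{theorem}
\proof Fix $\lfloor n/(14r)\rfloor$ disjoint {\em special pairs} in $E$, with union $D$. Let $\nu_0(X)$ be the number of special pairs contained in $X$. In an octahedron $(S;abcd)$, the $\nu_0$-term of $Sab$ is a constant plus the number of special pairs among $ab$ and $cd$. So $\nu_0$ is a valuation.

Put $V_i:=\{X:|X\cap D|=i\}$. The Poisson approximation gives $|V_0|/N\to e^{-1/7}$ and $|V_1|/N\to e^{-1/7}/7$. Label $E$ by elements of $\Z/n\Z$ so that two elements share a label exactly when they form a special pair. As in \cite{GS}, let $C$ consist of the members of $V_0\cup V_1$ whose labels have a prescribed sum. Each $X\in C\cap V_1$ has a {\em twin} $X'\in C$, obtained by replacing its element of $D$ by the partner of that element. There are no other edges within $C$.

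Choose $\epsilon\in\R^V$ supported on $C$, with $\epsilon(X)\in\{0,1\}$ for $X\in C\cap V_0$, and
$$(\epsilon(X),\epsilon(X'))\in\{(0,0),(\tfrac12,\tfrac12),(1,1),(2,1),(1,2)\}$$
for each pair of twins. We check that $\nu_0+\epsilon$ is a valuation. An octahedron that contains twins $X,X'$ has no other vertex in $C$. Up to a constant, its terms are $\epsilon(X)$, $\epsilon(X')$ and 1, and the least of these occurs twice. Any other octahedron that meets $C$ does so in one diagonal. Its other two diagonals involve no special pair, so their terms are equal and least.

The cell of $\nu_0+\epsilon$ determines $\epsilon$. Indeed, $X=Sab\in C$ has $\epsilon(X)>0$ if and only if it is on top of all octahedra $(S;abcd)$ with $a,b,c,d\notin D$, where we fix any $a,b\in X\setminus D$. An octahedron through two twins distinguishes their four nonzero states. Averaging over the prescribed sum, we obtain
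$$\log_2\#\dr(r,n)\ge\frac{|V_0|+\frac12|V_1|\log_25}{n}=\left(e^{-1/7}\left(1+\frac{\log_25}{14}\right)+o(1)\right)\frac Nn.$$
The constant exceeds $1.0106$, while $\log_2s(r,n)\le(1+o(1))N/n$ by \eqref{eq:BPP}.\endproof

\subsection{Two conjectures in fixed rank}
Conjecture 1 of \cite{Pen} asserts that, for fixed $r\ge4$ and large $n$, some cell of maximum dimension is the cell of $\one_P$ for a stable set $P$. A valuation is {\em smooth} if it is not the sum of a valuation and a positive multiple of some $\one_{\{X\}}$. Conjecture 2 asserts that, for fixed $r\ge4$, the logarithm of the number of cells of smooth valuations is $o(\ln\#\dr(r,n))$.

\begin{theorem}\label{thm:conj}
For each fixed $r\ge3$ there is a $c>0$ such that the following hold for large $n$.
\begin{enumerate}
\item $\dim\dr(r,n)\ge(1+c)\alpha(r,n)$, whereas $\dim L(\one_P)\le(1+o(1))\alpha(r,n)$ for all stable $P$.
\item At least $(\#\dr(r,n))^c$ cells contain a smooth valuation.
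\end{enumerate}
\end{theorem}
\proof Call a family of sets a {\em packing} if any two members share at most $r-2$ elements.

(1) By Keevash \cite{Kee}, a Steiner system $S(r-1,r,k)$ exists for some $k>r$. By R\"odl \cite{Rod}, there is a packing $\mathcal H$ of $(1-o(1))N'/\binom k{r-1}$ sets of size $k$ in $E$. Place a Steiner system on each $H\in\mathcal H$. Consider the indicator vectors of the families $\binom Hr$ and of the individual blocks. They are linearly independent. On each 2-star they are the indicator vectors of the cliques on a laminar family. So by (T2), applied with an added root, each nonnegative combination of them is a valuation. Hence
$$\dim\dr(r,n)\ge|\mathcal H|\left(1+\frac1r\binom k{r-1}\right)=\left(\frac1r+\binom k{r-1}^{-1}-o(1)\right)N',$$
while $\alpha(r,n)\le N'/r$.

For the second statement, fix a 3-set $R$. The vertices meeting $R$ are covered by $O(n^{r-3})$ 2-stars, so they contribute $O(n^{r-2})$ to $\dim L(\one_P)$. Let $Sab\notin P$ avoid $R$. Some pair $xy\subset R$ has $Sxy\notin P$, and then $Sab$ is not on top of $(S;abxy)$. So on $L(\one_P)$, the coordinate $Sab$ is determined by the coordinates meeting $R$. Thus $\dim L(\one_P)\le|P|+O(n^{r-2})$.

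(2) For a packing $\mathcal H$ of $(r+1)$-sets, let $\nu$ be the indicator vector of the $r$-subsets of its members. As in (1), this is a valuation. Suppose that $X=H-e$ with $H\in\mathcal H$. Then $X$ is on top of exactly those of its octahedra that do not involve $e$. If instead $\nu(X)=0$, then $X$ can be on top of $O$ only when $\nu(X^O)=1$, which holds for an $O(1/n)$ fraction of its octahedra. So the cell determines $\mathcal H$. Also, no vertex is on top of all its octahedra, so $\nu$ is smooth.

Each $(r+1)$-set conflicts with $O(n^2)$ others. Choosing $\Omega(n^{r-1})$ sets greedily therefore gives $\exp(\Omega(n^{r-1}\ln n))$ packings. Now apply Theorem \ref{thm:fixed}.\endproof

\section{Final remarks}
\subsection{The constant in high rank}
For $r=\Omega(\ln(n)^2)$ we have determined $\ln\#\dr(r,n)$ only up to a constant factor. We do not know whether its ratio to $\ln s(r,n)$ tends to 1 when $r=\Theta(\ln(n)^2)$ or $r=\Theta(n)$. At $r=n/2$, the bounds \eqref{eq:alpha} and \eqref{eq:BPP} leave a factor 2 in $\ln s(r,n)$ itself, which is more than the gain in Theorem \ref{thm:twins}.

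\subsection{The dimension in fixed rank}
By Theorems \ref{thm:dim} and \ref{thm:conj}, together with (T1) and the equality $\dim\dr(2,n)=2n-3$ in rank 2, the ratio $\dim\dr(r,n)/\alpha(r,n)$ tends to 1 exactly when $r\to\infty$. We have not determined its asymptotic value for any fixed $r\ge3$. The construction in Theorem \ref{thm:conj}(1) can be iterated, and it would be interesting to know whether nested designs give the answer.

\end{document}
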